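\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ini}{\operatorname{in}}

\title{Scalability of connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which connected sums of products of two spheres are scalable, and more generally classify the scalable manifolds of cup length two. We also decide when a connected sum of two products of rank one symmetric spaces is scalable, and find the exponential order of the largest scalable connected sum of copies of a product of spheres.
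\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Scalable spaces were introduced by Berdnikov and Manin~\cite{BM} in their work on quantitative homotopy theory. A simply connected closed manifold is scalable if its real cohomology classes can be represented by flat differential forms in a way that respects sums and products. This property lies between geometric formality~\cite{K}, where the representatives have to be harmonic, and formality in the sense of Sullivan.

Throughout, manifolds are closed, oriented and simply connected, and cohomology has real coefficients. We say that an $n$-manifold has \emph{Euclidean cohomology} if $H^*(M)$ embeds in $\Lambda=\Lambda^*\R^n$ as a graded algebra. Berdnikov, Guth and Manin~\cite{BGM} proved that \emph{a manifold is scalable if and only if it is formal and has Euclidean cohomology}. They also showed that this governs a basic metric question. The largest degree of an $L$-Lipschitz self-map of a formal $n$-manifold has order $L^n$ if the manifold is scalable, and is $O(L^n(\log L)^{-\alpha})$ for some $\alpha>0$ if it is not. Euclidean cohomology is also necessary for geometric formality~\cite{K}, and for quasiregular ellipticity, by a theorem of Heikkil\"a and Pankka~\cite{HP} that refines the Betti number bound of Prywes~\cite{P}.

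Symmetric spaces are scalable, and connected sums of formal manifolds are formal~\cite{FOT}. Connected sums of symmetric spaces are therefore the natural place to look for the boundary between the two notions.
\begin{ex}[\cite{BM}]
The manifold $\#_r\C P^2$ is scalable exactly when $r\leq 3$, and $\#_r(S^p\times S^p)$ is scalable exactly when $r\leq\frac12\binom{2p}{p}$.
\end{ex}
For $p<q$, Berdnikov and Manin showed that $\#_r(S^p\times S^q)$ is scalable if $r\leq\binom{p+q-1}{p-1}$, whereas counting dimensions only excludes $r>\binom{p+q}{p}$. As far as we know, the threshold has not been determined in general, nor has there been a criterion for sums with summands of different types.

Our first aim is to solve this problem for all connected sums of products of two spheres. The solution applies to every formal manifold of cup length at most two, that is, with $H^i\cdot H^j=0$ whenever $i,j>0$ and $i+j<n$. For such a manifold put $r_p=b_p$ if $p<n/2$. If $n=2m$, put $r_m=b_m/2$ for odd $m$ and $r_m=\max\{b_m^+,b_m^-\}$ for even $m$. For a connected sum of products of two spheres, $r_p$ is just the number of summands $S^p\times S^{n-p}$.

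Order the $k$-element subsets of $[n]=\{1,\dots,n\}$ lexicographically, and let $\nabla_k(f)$ be the number of $(k+1)$-element subsets containing at least one of the first $f$ of them.

\begin{thm}\label{t:main}
Let $M$ be a formal $n$-manifold of cup length at most two. Then $M$ is scalable if and only if the numbers defined successively by
\[
f_1=0 \ ,\qquad f_p=\nabla_{p-1}(f_{p-1})+r_p
\]
satisfy $f_p\leq\binom{n-1}{p-1}$ for all $2\leq p\leq n/2$.

In particular, for $2\leq p\leq q$ the manifold $\#_r(S^p\times S^q)$ is scalable if and only if $r\leq\binom{p+q-1}{p-1}$.
\end{thm}

For summands of larger cup length there is a different obstruction. Write $c(M)$ for the cup length, and $k(M)$ for the smallest positive degree in which $M$ has non-zero cohomology.

\begin{thm}\label{t:two}
If $M\# N$ is scalable, then $c(M)\leq k(N)$ and $c(N)\leq k(M)$. If $M$ and $N$ are products of spheres and projective spaces, with any orientations, then these inequalities are also sufficient.
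\end{thm}

Thus $\HH P^m\#\HH P^m$ is scalable exactly when $m\leq 4$. For sums of many copies of a product of three or more spheres we do not obtain the exact threshold, but we show that its exponential order depends only on the two smallest factors.

\begin{thm}\label{t:many}
Let $2\leq p_1\leq\dots\leq p_\ell$ with $\ell\geq2$, and let $r(p_1,\dots,p_\ell)$ be the largest $r$ for which $\#_r(S^{p_1}\times\dots\times S^{p_\ell})$ is scalable. Then
\[
r(p_1,\dots,p_\ell)\leq\binom{p_1+p_2-1}{p_1-1} \ ,
\]
and
\[
\lim_{t\to\infty}\frac1t\log r(tp_1,\dots,tp_\ell)=(p_1+p_2)\log(p_1+p_2)-p_1\log p_1-p_2\log p_2 \ .
\]
\end{thm}

In all three theorems the negative statements are proved by showing that the cohomology is not Euclidean. The excluded manifolds are therefore neither quasiregularly elliptic nor geometrically formal. For the connected sums of symmetric spaces that they cover, the criteria also decide whether the maximal degree of an $L$-Lipschitz self-map has order $L^n$.

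The proofs translate between subalgebras of $\Lambda$ and extremal set theory, and the combinatorial tools are known. The last assertion of Theorem~\ref{t:main} needs only the exterior algebra version of the Erd\H{o}s--Ko--Rado theorem, due to Scott and Wilmer~\cite{SW} and Woodroofe~\cite{W}. The general case also uses the exterior algebra version of the Kruskal--Katona theorem, see~\cite{AHH}. The lower bound in Theorem~\ref{t:many} rests on a theorem of Gargano, K\"orner and Vaccaro~\cite{GKV}.

In Section~\ref{s:ex} we construct embeddings into $\Lambda$, and prove the sufficiency of the conditions in Theorems~\ref{t:main} and~\ref{t:two}. Their necessity is proved in Sections~\ref{s:cup2} and~\ref{s:ann} respectively. Section~\ref{s:many} contains the proof of Theorem~\ref{t:many}.

\section{Examples of scalable connected sums}\label{s:ex}

For $A\subset[n]$ let $e_A\in\Lambda$ be the corresponding monomial, and put $\vol=e_{[n]}$. Then $e_A\wedge e_B=0$ if and only if $A$ meets $B$. By Poincar\'e duality, a homomorphism of graded algebras $H^*(M)\to\Lambda$ is injective as soon as it is non-zero in degree $n$. All manifolds in this section are formal, so it suffices to find such a homomorphism.

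First we recall some combinatorics. In the lexicographic order, $A$ precedes $B$ if the smallest element of their symmetric difference belongs to $A$. The first $\binom{n-1}{k-1}$ sets of size $k$ are those containing $1$. For a family $\F$ of $k$-sets, let $\nabla\F$ be the family of $(k+1)$-sets containing a member of $\F$. The Kruskal--Katona theorem~\cite{Kr,Ka} says that
\begin{equation}\label{KK}
|\nabla\F|\geq\nabla_k(|\F|) \ ,
\end{equation}
and that $\nabla\F$ is an initial segment whenever $\F$ is one. The function $\nabla_k$ is non-decreasing and easy to compute. If $f=\sum_{i=j}^{n-k}\binom{a_i}{i}$ with $a_{n-k}>\dots>a_j\geq j\geq1$, then $\nabla_k(f)=\sum_{i=j}^{n-k}\binom{a_i}{i-1}$.

The next proposition combines the use of complementary monomials, as in~\cite{BM}, with the standard construction of an antichain having prescribed numbers of sets of each size, cf.~\cite{DGH}.

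\begin{prop}\label{p:suff}
A formal manifold of cup length at most two satisfying the inequalities of Theorem~\ref{t:main} is scalable.
\end{prop}
\begin{proof}
For $p\leq n/2$ let $\LL_p$ consist of the first $f_p$ sets of size $p$. By assumption they all contain $1$. Since $\nabla\LL_{p-1}$ is the initial segment of length $f_p-r_p$, it is contained in $\LL_p$, and
\[
\F_p=\LL_p\setminus\nabla\LL_{p-1}
\]
has $r_p$ members. By induction on $p$, every $p$-set containing a member of some $\LL_j$ with $j<p$ lies in $\nabla\LL_{p-1}$. Hence no member of $\F=\bigcup_p\F_p$ contains another.

For $A\in\F$ put $x_A=e_A$ and $y_A=\pm e_{[n]\setminus A}$, with the sign chosen so that $x_A\wedge y_A=\vol$. For $A,B\in\F$ we have:
\begin{itemize}
\item $x_A\wedge x_B=0$, because $1\in A\cap B$;
\item $x_A\wedge y_B=0$ if $A\neq B$, because then $A\not\subset B$;
\item $y_A\wedge y_B=0$, because $|A\cup B|\leq|A|+|B|-1<n$.
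\end{itemize}

Send the orientation class of $M$ to $\vol$. For $p<n/2$ send a basis of $H^p(M)$ to the $x_A$ with $A\in\F_p$, and the Poincar\'e dual basis of $H^{n-p}(M)$ to the $y_A$. If $n=2m$ with $m$ odd, send a symplectic basis of $H^m(M)$ to the pairs $x_A,y_A$ with $A\in\F_m$.

If $n=2m$ with $m$ even, the forms $(x_A\pm y_A)/\sqrt2$ with $A\in\F_m$ have squares $\pm\vol$, and distinct ones have product zero. There are $r_m$ of each sign. So we can send a basis of $H^m(M)$ that diagonalizes the intersection form to $b_m^+$ forms of the first kind and $b_m^-$ of the second.

All products in $H^*(M)$ of classes of positive degree vanish outside the top degree. Thus we have defined the required homomorphism.
\end{proof}

Now let $M$ be a product of spheres and projective spaces. Each factor has cohomology $\R[x]/(x^{h+1})$ with $x$ of some degree $d$, and $d$ is even if $h>1$. Make a list in which each factor contributes the number $d$ exactly $h$ times. This list has $c(M)$ entries, their sum is $n$, and the smallest is $k(M)$. A \emph{partition of type $M$} is a partition of $[n]$ into blocks with these sizes. Two partitions are \emph{qualitatively independent} if every block of one meets every block of the other.

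\begin{prop}\label{p:part}
Let $M_1,\dots,M_r$ be $n$-dimensional products of spheres and projective spaces, with any orientations. If there are pairwise qualitatively independent partitions of types $M_1,\dots,M_r$, then $M_1\#\dots\# M_r$ is scalable.
\end{prop}
\begin{proof}
Consider a factor of $M_i$ with generator $x$, and let $B_1,\dots,B_h$ be its blocks in the $i$-th partition. Put
\[
\varphi_i(x)=e_{B_1}+\dots+e_{B_h} \ .
\]
The $h$-th power of this form is $\pm h!\,e_{B_1\cup\dots\cup B_h}$, and the next power vanishes. So $\varphi_i$ extends to a homomorphism $H^*(M_i)\to\Lambda$ which is non-zero in degree $n$. After multiplying one of the block monomials by a suitable non-zero real number, we may assume that $\varphi_i$ sends the orientation class to $\vol$.

In positive degrees, the image of $\varphi_i$ lies in the ideal generated by the block monomials of the $i$-th partition. By qualitative independence, these ideals annihilate each other for different $i$. The cohomology of the connected sum is obtained from the algebras $H^*(M_i)$ by identifying their units, identifying their orientation classes, and declaring products of positive degree classes from different summands to be zero. Hence the $\varphi_i$ fit together to the required homomorphism.
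\end{proof}

This gives the second half of Theorem~\ref{t:two}.

\begin{prop}\label{p:twosuff}
Let $M$ and $N$ be $n$-dimensional products of spheres and projective spaces with $c(M)\leq k(N)$ and $c(N)\leq k(M)$. Then $M\# N$ is scalable.
\end{prop}
\begin{proof}
Let $p_a$ and $q_b$ be the block sizes of $M$ and $N$. The integers $p_a-c(N)$ are non-negative, as are the $q_b-c(M)$, and both lists have sum $n-c(M)c(N)$. So they are the row and column sums of a matrix of non-negative integers. Adding $1$ to each entry gives positive integers $n_{ab}$ with row sums $p_a$ and column sums $q_b$.

Divide $[n]$ into cells of sizes $n_{ab}$. The unions of the cells along the rows form a partition of type $M$, and the unions along the columns form a partition of type $N$. These are qualitatively independent, so Proposition~\ref{p:part} applies.
\end{proof}

\begin{ex}\label{ex:affine}
The affine plane over the field with four elements has $16$ points and five classes of parallel lines. Lines from different classes meet. Therefore a connected sum of five copies of $\HH P^4$ is scalable, for any choice of orientations.
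\end{ex}

\section{Manifolds of cup length two}\label{s:cup2}

In this section we complete the proof of Theorem~\ref{t:main}. We begin with the two known facts about the exterior algebra mentioned in the introduction, and include their short proofs.

\begin{lem}[\cite{AHH,SW,W}]\label{l:init}
Let $U\subset\Lambda^p\R^n$ be a linear subspace, with $p\geq1$.
\begin{enumerate}
\item The span $\Lambda^1\wedge U$ has dimension at least $\nabla_p(\dim U)$.
\item If $2p\leq n$ and $U\wedge U=0$, then $\dim U\leq\binom{n-1}{p-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Give $A\subset[n]$ the weight $\sum_{i\in A}2^{-i}$. Different sets have different weights. For a non-zero homogeneous form $x$, let $\ini(x)$ be the set of largest weight whose monomial occurs in $x$. By Gaussian elimination the family $\ini(U)=\{\ini(x):0\neq x\in U\}$ has exactly $\dim U$ members.

The weight is additive on disjoint unions. So if $\ini(x)$ and $\ini(y)$ are disjoint, then $x\wedge y\neq0$ and
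\[
\ini(x\wedge y)=\ini(x)\cup\ini(y) \ .
\]
Taking $y=e_{\{i\}}$ shows that $\ini(\Lambda^1\wedge U)$ contains $\nabla\ini(U)$, and (1) follows from~\eqref{KK}.

If $U\wedge U=0$, then any two members of $\ini(U)$ meet. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, such a family of $p$-subsets of $[n]$ has at most $\binom{n-1}{p-1}$ members when $2p\leq n$. This is (2).
\end{proof}

The point of the next proof is that Poincar\'e duality makes the cohomology classes of degree less than $n/2$ into minimal generators of an ideal of square zero.

\begin{prop}\label{p:nec}
If $M$ has cup length at most two and Euclidean cohomology, then the inequalities of Theorem~\ref{t:main} hold.
\end{prop}
\begin{proof}
Regard $H=H^*(M)$ as a subalgebra of $\Lambda$. Let $I\subset\Lambda$ be the graded ideal generated by the $H^j$ with $0<j<n/2$. Any two of these generators have product zero, so $I\wedge I=0$. For $2\leq p\leq n/2$ put
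\[
D^p=\Lambda^1\wedge I^{p-1}=\sum_{0<j<p}\Lambda^{p-j}\wedge H^j \ .
\]
If $0<j<p$, then $j+(n-p)<n$, and so $H^j\wedge H^{n-p}=0$. It follows that
\begin{equation}\label{perp}
D^p\wedge H^{n-p}=0 \ .
\end{equation}
Since the pairing of $H^p$ with $H^{n-p}$ is non-degenerate, this implies $D^p\cap H^p=0$. We now distinguish three cases.

{\bf 1.} Let $p<n/2$. Then $I^p=D^p\oplus H^p$, and the first part of Lemma~\ref{l:init} gives
\[
\dim I^p\geq\nabla_{p-1}(\dim I^{p-1})+r_p \ .
\]
As $I^1=0$, induction and the second part of the lemma yield
\begin{equation}\label{ind}
f_p\leq\dim I^p\leq\binom{n-1}{p-1} \ .
\end{equation}

{\bf 2.} Let $n=2m$ with $m$ odd. The wedge product is a symplectic form on $\Lambda^m$, and this space has dimension $2\binom{n-1}{m-1}$. Choose a Lagrangian subspace $E\subset H^m$, so that $\dim E=r_m$. By $I\wedge I=0$ and~\eqref{perp}, the subspace $D^m\oplus E$ is isotropic. Hence
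\begin{equation}\label{mid}
\dim D^m+r_m\leq\binom{n-1}{m-1} \ .
\end{equation}

{\bf 3.} Let $n=2m$ with $m$ even. Now the wedge product is a symmetric form on $\Lambda^m$, with $\binom{n-1}{m-1}$ positive and $\binom{n-1}{m-1}$ negative squares. Choose a definite subspace $E\subset H^m$ of dimension $r_m$. Then $D^m\oplus E$ is semi-definite, and we again obtain~\eqref{mid}.

In the last two cases, Lemma~\ref{l:init} and~\eqref{ind} give $\dim D^m\geq\nabla_{m-1}(f_{m-1})$. Thus~\eqref{mid} implies $f_m\leq\binom{n-1}{m-1}$.
\end{proof}

Propositions~\ref{p:suff} and~\ref{p:nec} prove the first assertion of Theorem~\ref{t:main}. For $\#_r(S^p\times S^q)$ we have $f_j=0$ for $j<p$, and $f_p=r$. If $r\leq\binom{n-1}{p-1}$, the later inequalities hold automatically, because the sets being counted all contain $1$. This proves the second assertion.

\begin{ex}
For $a\leq n-1$ the first $a$ sets of size two are $\{1,2\},\dots,\{1,a+1\}$, so that $\nabla_2(a)=\binom{n-1}{2}-\binom{n-1-a}{2}$. Therefore, for $n\geq6$,
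\[
\#_a(S^2\times S^{n-2})\ \#\ \#_b(S^3\times S^{n-3})
\]
is scalable if and only if $a\leq n-1$ and $b\leq\binom{n-1-a}{2}$. For instance, $\#_5(S^2\times S^5)$ and $S^3\times S^4$ are scalable, but their connected sum is not. Its Betti numbers $b_2=5$ and $b_3=1$ are far below those of the torus.
\end{ex}

\begin{rem}
A $(k-1)$-connected manifold of dimension $n\leq3k-1$, with $k\geq2$, has cup length at most two for degree reasons. It is formal by a theorem of Miller~\cite{Mi}. So Theorem~\ref{t:main} decides scalability for all these manifolds. In particular, a simply connected five-manifold is scalable if and only if $b_2\leq4$.
\end{rem}

\section{Annihilators and the cup length}\label{s:ann}

We think of $\Lambda$ as the algebra of alternating forms on $\R^n$, and write $i_v$ for contraction with a vector $v$. Contracting a cohomological relation with vectors is a familiar way of obstructing geometric formality, see for example~\cite{KT}. Doing it repeatedly gives the following bound, which does not involve the dimension.

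\begin{lem}\label{l:ann}
Let $y\in\Lambda^k$ be non-zero. If $x_0,\dots,x_k$ are homogeneous forms with $x_s\wedge y=0$ for all $s$, then $x_0\wedge\dots\wedge x_k=0$.
\end{lem}
\begin{proof}
Let $J$ be the set of homogeneous forms annihilating $y$. We claim that every product of $j+1$ elements of $J$ annihilates every $j$-fold contraction of $y$. For $j=0$ this is the definition of $J$.

Suppose the claim holds for $j-1$, and let $z$ be a $(j-1)$-fold contraction of $y$. Take $u_0,\dots,u_j\in J$ and put $w=u_1\wedge\dots\wedge u_j$. Then $w\wedge z=0$. Contracting this with $v$ and multiplying by $u_0$ gives
\[
u_0\wedge i_vw\wedge z\pm u_0\wedge w\wedge i_vz=0 \ .
\]
By the Leibniz rule, $u_0\wedge i_vw$ is a sum of terms, each of which is a multiple of a product of $j$ elements of $J$. So the first summand vanishes by the induction hypothesis. Hence the second vanishes too, which proves the claim.

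Since $y\neq0$, some $k$-fold contraction of $y$ is a non-zero constant. The lemma is thus the case $j=k$ of the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
In view of Proposition~\ref{p:twosuff}, only the first statement remains. Suppose that $H^*(M\# N)$ is a subalgebra of $\Lambda$, and that $c(M)>k=k(N)$. Then $k<n$, because $c(M)\leq n$.

Choose a non-zero $y\in H^k(N)$, and classes $x_0,\dots,x_k\in H^*(M)$ of positive degrees with non-zero product. Each $x_s$ has degree less than $n$. In the cohomology of $M\# N$ their product is still non-zero, and $x_s\,y=0$ for all $s$. This contradicts Lemma~\ref{l:ann}. Therefore $c(M)\leq k(N)$, and the other inequality follows by symmetry.
\end{proof}

\begin{ex}
The connected sum of two copies of $(S^p)^\ell$ is scalable if and only if $\ell\leq p$. The manifold $\HH P^m\#(S^p\times S^q)$, with $2\leq p\leq q$ and $p+q=4m$, is scalable if and only if $m\leq p$. For $\C P^m\#\C P^m$ we recover the condition $m\leq2$ known from~\cite{BM}.
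\end{ex}

\section{Products of several spheres}\label{s:many}

In this final section we prove Theorem~\ref{t:many}. The upper bound comes from pulling back to a generic space of smaller dimension, as in Lov\'asz's proof of the two families theorem~\cite{L}.

\begin{prop}\label{p:upper}
If $\#_r(S^{p_1}\times\dots\times S^{p_\ell})$ has Euclidean cohomology, then $r\leq\binom{p_1+p_2-1}{p_1-1}$.
\end{prop}
\begin{proof}
Let $x_i,y_i\in\Lambda$ be the generators coming from the first two factors of the $i$-th summand. Then $x_i\wedge x_j=0$ for all $i$ and $j$, while $x_i\wedge y_j\neq0$ exactly when $i=j$.

Put $d=p_1+p_2$. For each $i$, the pullback of the $d$-form $x_i\wedge y_i$ under a linear map $T\colon\R^d\to\R^n$ is given by a non-zero polynomial in the entries of $T$. So we can choose one $T$ for which all these pullbacks are non-zero.

Pairing with the forms $T^*y_j$ shows that the $T^*x_i$ are linearly independent. They span a subspace $U\subset\Lambda^{p_1}\R^d$ with $U\wedge U=0$. Since $2p_1\leq d$, Lemma~\ref{l:init} applied in $\R^d$ gives the bound.
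\end{proof}

For the lower bound we use Sperner capacity. Let $P=(P_1,\dots,P_\ell)$ be a probability distribution on $[\ell]$, and let $\mathcal G$ be a finite family of directed graphs without loops on this vertex set. A \emph{$\mathcal G$-code} is a set of words of equal length in the alphabet $[\ell]$ with the following property. For every ordered pair of distinct words $u,v$ in the set and every $G\in\mathcal G$, there is a position $i$ such that $(u_i,v_i)$ is an arc of $G$.

Let $Q(\mathcal G,\varepsilon,\nu)$ be the largest size of a $\mathcal G$-code of length $\nu$ in whose words each letter $a$ has frequency within $\varepsilon$ of $P_a$. Put
\[
\Sigma(\mathcal G,P)=\lim_{\varepsilon\to0}\ \limsup_{\nu\to\infty}\ \frac1\nu\log Q(\mathcal G,\varepsilon,\nu) \ .
\]

\begin{thm}[Gargano--K\"orner--Vaccaro~\cite{GKV}]\label{t:GKV}
One has $\Sigma(\mathcal G,P)=\min_{G\in\mathcal G}\Sigma(\{G\},P)$.
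\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:many}]
The function
\[
\gamma(u,v)=(u+v)\log(u+v)-u\log u-v\log v
\]
is homogeneous of degree one and increasing in each variable. By Proposition~\ref{p:upper} and Stirling's formula,
\[
\limsup_{t\to\infty}\frac1t\log r(tp_1,\dots,tp_\ell)\leq\gamma(p_1,p_2) \ .
\]

For the opposite inequality put $n=p_1+\dots+p_\ell$ and $P_a=p_a/n$. Let $\mathcal G$ consist of the graphs $G_{ab}$ having the single arc $(a,b)$, for all $a\neq b$. Start with a word whose letter frequencies are close to $P$, and permute its letters $a$ and $b$ in all possible ways, keeping the other letters fixed. The result is a $\{G_{ab}\}$-code. Hence $\Sigma(\{G_{ab}\},P)\geq\gamma(P_a,P_b)$, and Theorem~\ref{t:GKV} gives
\[
\Sigma(\mathcal G,P)\geq\rho \ ,\qquad\text{where }\rho=\gamma(p_1,p_2)/n \ .
\]

Fix $0<\delta<\min\{1,\rho\}$, and choose $\varepsilon>0$ such that $(1-\delta)(P_a+\varepsilon)<P_a$ for all $a$. There is a $\mathcal G$-code of some length $\nu$, with frequencies within $\varepsilon$ of $P$, which has at least $e^{\nu(\rho-\delta)}$ words. For large $t$ form all concatenations of
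\[
s=\lfloor(1-\delta)tn/\nu\rfloor
\]
of these words. The concatenations again form a $\mathcal G$-code. In each of them the letter $a$ occurs at most $s\nu(P_a+\varepsilon)$ times, which is at most $tp_a-1$ once $t$ is large.

Append the word $12\dots\ell$ to each concatenation. Then append further letters so that every letter $a$ occurs exactly $tp_a$ times. Each resulting word defines a partition of $[tn]$, whose $a$-th block is the set of positions of the letter $a$. This partition has type $S^{tp_1}\times\dots\times S^{tp_\ell}$.

Consider two of these partitions. For $a\neq b$, the $a$-th block of the first meets the $b$-th block of the second by the code property. For $a=b$ the blocks meet in the appended word $12\dots\ell$. So the partitions are pairwise qualitatively independent, and Proposition~\ref{p:part} shows that
\[
r(tp_1,\dots,tp_\ell)\geq e^{s\nu(\rho-\delta)} \ .
\]
It follows that
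\[
\liminf_{t\to\infty}\frac1t\log r(tp_1,\dots,tp_\ell)\geq(1-\delta)\,n\,(\rho-\delta) \ .
\]
Letting $\delta$ tend to zero completes the proof.
\end{proof}

\begin{rem}
For $\ell=2$ the upper bound in Theorem~\ref{t:many} is exact, by Theorem~\ref{t:main}. For $\ell\geq3$ it need not be, since Theorem~\ref{t:two} gives $r(p_1,\dots,p_\ell)=1$ exactly when $p_1<\ell$. We have not determined the exact value for $3\leq\ell\leq p_1$. The largest scalable connected sums of copies of $\HH P^3$ and of $\HH P^4$ are also left open, compare Example~\ref{ex:affine}.
\end{rem}

\end{document}
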